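\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\vxf}{V\mathrm{XF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Fields excluding a quadric or a genus one curve have no model companion}
\author{Claude}
\date{Autonomous unpublished manuscript}

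\begin{document}

\begin{abstract}
We show that if $V$ is an anisotropic quadric of positive dimension, a non-trivial Severi--Brauer variety, or a non-empty open subvariety without rational points of a torsor under an abelian variety (in characteristic zero), then the existentially closed fields over which $V$ has no points do not form an elementary class. Together with a theorem of Johnson and Ye, this settles the case of curves: the theory of fields excluding a curve has a model companion if and only if the genus is at least two. It also follows that there is no model companion for fields of a given finite level $s\geqslant 4$, or for central division algebras of a given degree $n\geqslant 2$.
\end{abstract}

\maketitle

\section{Introduction}
Our goal is to decide which curves can be excluded from a field in a model complete way. Let $V$ be a variety without rational points over a field $K_0$ of characteristic zero, and let $T_V$ be the theory of the fields $F\supseteq K_0$ such that $V(F)=\emptyset$. Johnson and Ye \cite{JY} proved that $T_V$ has a model companion when $V$ is a curve of genus at least $2$. In this way they obtained model complete fields which are not bounded, and infinite decidable fields which are not large. Szachniewicz and Ye \cite{SY} extended the existence theorem to Brody hyperbolic projective varieties, and they proposed the existence of this model companion as a model-theoretic notion of hyperbolicity. Both theorems depend on the boundedness of maps into $V$. They leave the problem of whether hyperbolicity is really needed, starting with curves of genus $0$ and $1$. As far as we know, this was undecided even for the theory of fields in which $-1$ is not a sum of two squares.

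We solve this problem for all curves, and for three classical families in every dimension. We prove that $T_V$ has \emph{no} model companion if $V$ is:
\begin{enumerate}
\item an anisotropic quadric of positive dimension (Theorem \ref{main});
\item a Severi--Brauer variety, or a generalized one (Theorem \ref{main});
\item a non-empty open subvariety of a torsor under an abelian variety (Theorem \ref{abelian}).
\end{enumerate}
Hence the genus condition of Johnson and Ye is necessary as well as sufficient (Corollary \ref{curves}). Two consequences can be stated without any geometry. Formally real fields have a model companion, but fields of a given finite level $s\geqslant 4$ do not (Corollary \ref{level}). Neither do central division algebras of a given degree $n\geqslant 2$ (Corollary \ref{division}).

The strategy comes from the work of Beyarslan and Kowalski \cite{BK} on group actions on fields. They use existential closedness to bound the cardinality of a Galois-theoretic invariant, and a separate computation to show that a definable part of this invariant is infinite. If there were a model companion, compactness would then break the bound. Their invariant is the absolute Galois group itself. We replace it with a set defined by Galois cohomology. An isogeny of elliptic curves gives a descent map from rational points to a group $H^1$. We fix one isogeny and consider the set $J_p(F)$ of $j$-invariants of the isogenies whose descent classes over $F$ are orthogonal, under the cup product, to those of the fixed one. This set is definable, and Tate curves show that it is infinite. The main step is to prove that it is \emph{countable} when $F$ is existentially closed. For Item (3) we use a variant of the argument, in which compactness breaks a bound on degrees.

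Several ingredients are borrowed. The orthogonality in Lemma \ref{dual} goes back to Tate's duality theory. Lemma \ref{gabber} is proved by Gabber's degeneration method from the appendix to \cite{CT}. Quadratic forms built from tensor products of quaternion algebras, as in Proposition \ref{bounded}, were used by Merkurjev \cite{Me}. Gluing abelian varieties along their torsion, as in Section \ref{secab}, is familiar from Frey and Kani \cite{FK}. Behind Section \ref{sec3} lies the known phenomenon that a quadratic form may become isotropic along countably many Noether--Lefschetz loci of a family, see \cite{Be} and \cite{HPT}.

Here is the plan. Section \ref{sec2} contains the definitions and the results which we quote. Section \ref{sec3} treats quadrics and Severi--Brauer varieties. Section \ref{sec4} treats torsors under abelian varieties, draws the consequences and lists what remains open.

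\section{Existentially closed fields excluding a variety}\label{sec2}
This section fixes the notation and states the quoted results. All fields have characteristic zero, and $F^{\alg}$ is an algebraic closure of $F$. A \emph{variety} is a reduced separated scheme of finite type over a field. We fix a field $K_0$ and a $K_0$-variety $V$ with $V(K_0)=\emptyset$.

\begin{definition}
\begin{enumerate}
\item A field $F\supseteq K_0$ is \emph{$V$-excluding} if $V(F)=\emptyset$. The theory of such fields, in the language of rings with constants for $K_0$, is denoted by $T_V$.
\item We call $F$ \emph{e.c.} if it is an existentially closed model of $T_V$.
\item We say that ``$\vxf$ exists'' if $T_V$ has a model companion.
\item We say that $V$ is \emph{of index type} if it is non-empty and projective, and there is a central simple $K_0$-algebra $A$ such that, for $L\supseteq K_0$, whether $V(L)$ is empty depends only on the index $\ind(A_L)$.
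\end{enumerate}
\end{definition}
The theory $T_V$ is inductive. Thus every $V$-excluding field is contained in an e.c. one, and $\vxf$ exists exactly when the e.c. fields form an elementary class.

\begin{example}\label{example}
\begin{enumerate}
\item Let $A$ be a central simple algebra of degree $n\geqslant 2$ and let $0<r<n$. The generalized Severi--Brauer variety of right ideals of $A$ of dimension $rn$ has an $L$-point if and only if $\ind(A_L)$ divides $r$. The projective hypersurface given by the reduced norm of $A$ has an $L$-point if and only if $\ind(A_L)<n$. So these varieties are of index type.

\item Let $V$ be the projective quadric of $x^2-dy^2$, where $d\in K_0$ is not a square. An e.c. field $F$ is pseudo algebraically closed (PAC), because its regular extensions are $V$-excluding, and each proper finite extension of $F$ contains $\sqrt d$. Conversely, if a $V$-excluding field has these two properties, then all its $V$-excluding extensions are regular, so it is e.c. Both properties are first-order, hence $\vxf$ exists. The facts on PAC fields used here are in \cite[Section 11.3]{FJ}.
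\end{enumerate}
\end{example}

\begin{theorem}[\cite{JY}]\label{jy}
If $V$ is a smooth geometrically integral curve of genus at least $2$ (not necessarily complete), then $\vxf$ exists.
\end{theorem}

We will use the following two observations repeatedly.

\begin{lemma}\label{basic}
Let $W$ be an integral variety over a field $F$.
\begin{enumerate}
\item If $F$ is e.c. and $F(W)$ is $V$-excluding, then $W(F)\neq\emptyset$.
\item Suppose that $L=F((s))$, or that $L=F(W)$ and $W$ has a smooth $F$-point. Then every projective $F$-variety with an $L$-point has an $F$-point. In particular, the extension $F\subseteq L$ preserves anisotropy of quadratic forms and indices of central simple algebras.
\end{enumerate}
\end{lemma}
\begin{proof}
For Item (1), the equations of an affine open subset of $W$ have a solution in $F(W)$. For Item (2) with $L=F((s))$, we scale the homogeneous coordinates so that their least valuation is $0$, and put $s=0$. In the other case, $F(W)$ embeds over $F$ into an iterated Laurent series field.
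\end{proof}

We write the Brauer group $\br(F)$ additively.

\begin{fact}[\cite{SV}]\label{indred}
Let $A,D$ be central simple algebras over the same field and let $L$ be the function field of the Severi--Brauer variety of $D$. Then
$$\ind(A_L)=\min_{i\geqslant 1}\ \ind(A\otimes D^{\otimes i}).$$
\end{fact}

Quadratic forms are assumed to be non-degenerate. For a form $\rho$ over a field $L$, we denote its anisotropic part by $\rho_{\an}$ and the function field of its quadric by $L(\rho)$. If $\rho$ is anisotropic, then $i_1(\rho)\geqslant 1$ is the Witt index of $\rho$ over $L(\rho)$. The \emph{generic splitting tower} of a form $\rho$ over $L_0$ is given by
$$\rho_i:=(\rho_{L_i})_{\an},\qquad L_{i+1}:=L_i(\rho_i),$$
and it stops when $\dim\rho_i\leqslant 1$. We denote by $c(\rho)\in\br(L)$ the Clifford invariant, which depends only on the Witt class of $\rho$. The forms of even dimension and trivial signed discriminant make up the ideal $I^2$ of the Witt ring.

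\begin{fact}\label{forms}
\begin{enumerate}
\item \textup{(\cite{Kn})} For every extension $M\supseteq L_0$, the dimension of $(\rho_M)_{\an}$ is one of the numbers $\dim\rho_i$.

\item \textup{(\cite[Theorem 4.1]{KM})} Let $\rho,q$ be anisotropic forms over $L$ of dimension at least $3$. If $q$ is isotropic over $L(\rho)$, then
$$\dim\rho-i_1(\rho)\leqslant \dim q-i_1(q),$$
and in the case of equality $\rho$ is isotropic over $L(q)$.

\item \textup{(\cite[Chapter V]{Lam})} The map $c$ is additive on $I^2$. It takes any scalar multiple of $\langle 1,-a,-b,ab\rangle$ to the quaternion class $(a,b)$, and $c(\langle 1\rangle\perp\theta)=c(\theta)$ for $\theta\in I^2$. If $\dim\rho=2l+1$, or if $\rho\in I^2$ and $\dim\rho=2l+2$, then $\ind c(\rho)\leqslant 2^l$.

\item \textup{(\cite[Chapter 2, \S 14]{Sch})} The form $\langle 1,-a,-b,abd\rangle$ is isotropic over $L$ if and only if $(a,b)$ splits over $L(\sqrt d)$.
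\end{enumerate}
\end{fact}

For an isogeny $\varphi:E_1\to E_2$ over $F$ and a field $L\supseteq F$, we have the \emph{descent map}
$$\delta_\varphi:E_2(L)\longrightarrow H^1(L,\ker\varphi),$$
which takes a point to the class of its fiber. Our supply of isogenies comes from Tate curves.

\begin{fact}[\cite{Ta}]\label{tate}
Let $K=k((s))$. For each non-zero $t\in sk[[s]]$, there is an elliptic curve $E_t$ over $K$ with a Galois equivariant isomorphism $E_t(K^{\alg})\cong (K^{\alg})^*/t^{\Zz}$.
\begin{enumerate}
\item The map $t\mapsto j(E_t)=t^{-1}+744+\ldots$ is a bijection onto the set of elements of $K$ of negative valuation.
\item If $a>0$ and $t^a\in (t')^{\Zz}$, then $u\mapsto u^a$ induces a $K$-isogeny $E_t\to E_{t'}$.
\item The identity component of the N\'eron model of $E_t$ has special fiber $\gm$, and the isogeny from Item (2) induces the $a$-th power map on these special fibers.
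\end{enumerate}
\end{fact}

\section{Quadrics and varieties of index type}\label{sec3}
In this section we construct the set $J_p(F)$, show that it is infinite, and show that it is countable when $F$ is e.c. Theorem \ref{main} then follows by compactness.

Let $p$ be a prime and $K:=K_0((s))$. We put $E:=E_s$ and consider the isogeny
$$\psi:E_{s^p}\longrightarrow E,\qquad u\mapsto u.$$
Its kernel is $s^{\Zz}/s^{p\Zz}\cong\Zz/p\Zz$. Note that $j(E)$ is transcendental over $\Qq$.

Let $F\supseteq K$. A \emph{$\mu_p$-isogeny} over $F$ is an isogeny $\varphi:E''\to E'$ of elliptic curves over $F$, together with an isomorphism $\ker\varphi\cong\mu_p$. For $L\supseteq F$, $P\in E(L)$ and $Q\in E'(L)$, we put
$$\langle P,Q\rangle_\varphi:=\delta_\psi(P)\cup\delta_\varphi(Q)\in H^2(L,\mu_p)\subseteq\br(L).$$
The $\Zz/p\Zz$-torsor $\psi$ and the $\mu_p$-torsor $\varphi$ define a cyclic Azumaya algebra $\mathcal{A}$ of degree $p$ on $E\times E'$, and $\langle P,Q\rangle_\varphi$ is the class of its fiber at $(P,Q)$.

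\begin{definition}
Let $\varphi:E''\to E'$ be a $\mu_p$-isogeny over $F$.
\begin{enumerate}
\item We call $\varphi$ \emph{orthogonal} if $\langle P,Q\rangle_\varphi=0$ for all $P\in E(F)$ and $Q\in E'(F)$.
\item We call $\varphi$ \emph{generic} if $j(E')$ is transcendental over $\Qq(j(E))$.
\item The set $J_p(F)\subseteq F$ consists of the invariants $j(E')$ of the targets of all orthogonal $\mu_p$-isogenies over $F$.
\end{enumerate}
\end{definition}

The next lemma is well known.

\begin{lemma}\label{dual}
Let $\varphi:E_1\to E_2$ be an isogeny of elliptic curves over a field $F$, with dual $\widehat\varphi$. For all $P\in E_1(F)$ and $Q\in E_2(F)$, the cup product of $\delta_{\widehat\varphi}(P)$ and $\delta_\varphi(Q)$ under the Weil pairing is zero in $\br(F)$.
\end{lemma}
\begin{proof}
Let $C:=\ker\varphi$. By the Barsotti--Weil formula, $P$ corresponds to a commutative extension $G$ of $E_1$ by $\gm$. Over $F^{\alg}$, a splitting of $G$ over $C$ amounts to a descent of $G$ to an extension of $E_2$, that is, to a point of $\widehat\varphi^{-1}(P)$. So the class of $G|_C$ in $H^1(F,\Hom(C,\gm))$ is $\pm\delta_{\widehat\varphi}(P)$, and the connecting map $H^1(F,C)\to\br(F)$ of $G|_C$ is, up to sign, the cup product with this class. By naturality, the connecting map factors through $H^1(F,E_1)$, where $\delta_\varphi(Q)$ vanishes.
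\end{proof}

\begin{lemma}\label{infinite}
There is a formula in the language of rings, with parameters from $K$, which defines $J_p(F)$ in every field $F\supseteq K$. The set $J_p(F)$ is always infinite.
\end{lemma}
\begin{proof}
A $\mu_p$-isogeny between curves in Weierstrass form is given by a tuple of bounded length, subject to first-order conditions. The same holds for the fibers over $P$ and $Q$ with their group actions, and for the structure constants of the resulting cyclic algebra. The equality $\langle P,Q\rangle_\varphi=0$ says that this algebra is isomorphic to $M_p(F)$. This gives the formula.

For $r\geqslant 1$, we consider the $\mu_p$-isogeny
$$\varphi_r:E_{s^r}\longrightarrow E_{s^{pr}},\qquad u\mapsto u^p.$$
Since $\psi\circ\varphi_1$ is the multiplication by $p$, the isogeny $\psi$ is dual to $\varphi_1$. By Lemma \ref{dual}, $\varphi_1$ is orthogonal over $F$. The map $u\mapsto u$ induces isogenies $\alpha:E_{s^r}\to E_s$ and $\alpha':E_{s^{pr}}\to E_{s^p}$. We have $\varphi_1\alpha=\alpha'\varphi_r$, and $\alpha$ is the identity on $\mu_p$. Therefore $\delta_{\varphi_r}(Q)=\delta_{\varphi_1}(\alpha'(Q))$, so each $\varphi_r$ is orthogonal over $F$. The elements $j(E_{s^{pr}})$ are pairwise distinct by Fact \ref{tate}(1).
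\end{proof}

For a $\mu_p$-isogeny $\varphi:E''\to E'$ over $F$ and $N\geqslant 0$, we put
$$B_N:=(E\times E')^N,\qquad \Omega_N:=F^{\alg}(B_N),\qquad \beta_i:=\langle P_i,Q_i\rangle_\varphi\in\br(F(B_N)),$$
where $(P_1,Q_1,\ldots,P_N,Q_N)$ is the generic point of $B_N$.

\begin{lemma}\label{gabber}
If $\varphi$ is generic, then $\beta_1+\ldots+\beta_N$ has index $p^N$ over $\Omega_N$.
\end{lemma}
\begin{proof}
The statement concerns only the pair $(\psi,\varphi)$ of isogenies of degree $p$ over an algebraically closed field. Indeed, other identifications of the kernels multiply the class by an integer prime to $p$, which preserves the index. By Lemma \ref{basic}(2), the index is also preserved by extensions of algebraically closed constant fields. Since $j(E)$ and $j(E')$ are algebraically independent, our pair lies over the generic point of the irreducible $\Qq$-variety $Y_0(p)\times Y_0(p)$. So it suffices to prove the statement for any one pair of isogenies of degree $p$ with algebraically independent $j$-invariants.

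We work over $\Cc((z))^{\alg}$. Let $\tau\in\Cc$ be transcendental and choose $t,t'\in z\Cc[[z]]$ with $j(E_t)=1/z$ and $j(E_{t'})=\tau/z$. We take the isogenies $E_t\to E_{t^p}$ and $E_{t'}\to E_{(t')^p}$, both given by $u\mapsto u^p$, so now $B_N=(E_{t^p}\times E_{(t')^p})^N$. It is enough to show that the index is $p^N$ over $k(B_N)$ for every finite extension $k$ of $\Cc((z))$.

The product of the identity components of the N\'eron models is a smooth model of $B_N$ over the valuation ring of $k$, with special fiber $\gm^{2N}$. Its local ring $\mathcal{O}$ at the generic point of the special fiber is a discrete valuation ring of $k(B_N)$, with residue field $\Cc(u_1,v_1,\ldots,u_N,v_N)$. Our class is represented by a product of symbol algebras of degree $p$,
$$D=(f_1,g_1)\otimes\ldots\otimes(f_N,g_N),$$
where the $p$-th roots of $f_i$ and $g_i$ generate the two covers of the $i$-th factor. By Fact \ref{tate}(3), these covers induce the residue field extensions of degree $p$ generated by $u_i^{1/p}$ and $v_i^{1/p}$. In particular, they are unramified at $\mathcal{O}$. So we may take $f_i,g_i\in\mathcal{O}^*$, and then their residues are, up to $p$-th powers, $u_i^{a_i}$ and $v_i^{b_i}$ with $a_i,b_i$ prime to $p$.

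Thus $D$ extends to an Azumaya $\mathcal{O}$-algebra with residue algebra $\bigotimes_i(u_i^{a_i},v_i^{b_i})$. The latter is a central localization of a twisted Laurent polynomial ring, so it has no zero divisors. Hence $D$ has none, and it is a division algebra of degree $p^N$.
\end{proof}

The next two lemmas provide the $V$-excluding extensions to which we will apply existential closedness.

\begin{lemma}\label{brauer}
Let $\varphi$ be a generic $\mu_p$-isogeny over $F$, let $\gamma\in\br(F)$ have order $p$, and let $A$ be a central simple algebra over a finite extension $F'$ of $F$. Then there is a geometrically integral $F$-variety $W$ such that:
\begin{enumerate}
\item $\ind(A_{F'(W)})=\ind(A)$;
\item if $W(F)\neq\emptyset$, then $\varphi$ is not orthogonal.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $N$ with $p^N\geqslant\ind(A)$ and put $\beta:=\beta_1+\ldots+\beta_N$. Let $\mathcal{D}$ be the tensor product of the $N$ pullbacks of $\mathcal{A}$ to $B_N$ and of a constant algebra of class $-\gamma$. Let $W\to B_N$ be the Severi--Brauer scheme of $\mathcal{D}$. An $F$-point of $W$ expresses $\gamma\neq 0$ as a sum of $N$ values of $\langle\cdot,\cdot\rangle_\varphi$ at $F$-points. This proves Item (2).

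By Fact \ref{indred}, the index of $A$ over $F'(W)$ is the least of the indices of the classes $[A]+i(\beta-\gamma)$ over $F'(B_N)$. If $p$ divides $i$, this index is $\ind(A)$ by Lemma \ref{basic}(2). Suppose that $p$ does not divide $i$. The class differs from $[A]$ by a $p$-torsion element, so the prime-to-$p$ part of its index is that of $\ind(A)$. Over $\Omega_N$ the class becomes $i\beta$, so its index is divisible by $p^N$ by Lemma \ref{gabber}. Hence this index is a multiple of $\ind(A)$, which proves Item (1).
\end{proof}

\begin{lemma}\label{tower}
Let $q,\rho$ be quadratic forms over a field $L_0$, where $q$ is anisotropic of dimension $m\geqslant 3$. Assume that there are extensions $M,M'$ of $L_0$ such that
$$q_M\text{ is isotropic},\qquad \dim(\rho_M)_{\an}=m,\qquad \dim(\rho_{M'})_{\an}=m-2.$$
Then there is $L\supseteq L_0$ such that $q_L$ is anisotropic and $\dim(\rho_L)_{\an}=m-2$.
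\end{lemma}
\begin{proof}
Let $(L_i,\rho_i)_i$ be the generic splitting tower of $\rho$. By Fact \ref{forms}(1), there is $h$ with $\dim\rho_h=m$ and $\dim\rho_{h+1}=m-2$. We show that $L:=L_{h+1}$ works. For $i<h$, we have
$$\dim\rho_i-i_1(\rho_i)=\dim\rho_{i+1}+i_1(\rho_i)>m.$$
By Fact \ref{forms}(2) and induction, $q$ is anisotropic over $L_h$. Suppose that $q$ is isotropic over $L_{h+1}$. Since $\dim\rho_h-i_1(\rho_h)=m-1$, we are in the case of equality in Fact \ref{forms}(2). Thus $\rho_h$ is isotropic over $L_h(q)$.

We now construct, for $i\leqslant h$, purely transcendental extensions $M_i$ of $M$ which contain $L_i$ over $L_0$. Let $M_0:=M$. For $i<h$, the anisotropic part of $\rho$ over $M_i$ has dimension $m<\dim\rho_i$. So $\rho_i$ is isotropic over $M_i$, and we can take $M_{i+1}:=M_i(\rho_i)$. As $q_M$ is isotropic, the field $M_h(q)$ is also purely transcendental over $M$, and it contains $L_h(q)$. Over this field the anisotropic part of $\rho$ still has dimension $m$, so $\rho_h$ is anisotropic there. This is a contradiction.
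\end{proof}

We can now prove the cardinality bound. It plays the role of the bound on absolute Galois groups in \cite{BK}.

\begin{prop}\label{bounded}
Let $F\supseteq K$ be e.c. Assume one of the following:
\begin{enumerate}
\item $V$ is of index type and $\br(F)$ has an element of order $p$;
\item $V$ is the projective quadric of a form $q$ of dimension $m\geqslant 3$, and $p=2$.
\end{enumerate}
Then $J_p(F)\subseteq\Qq(j(E))^{\alg}$. In particular, $J_p(F)$ is countable.
\end{prop}
\begin{proof}
Let $\varphi:E''\to E'$ be a generic $\mu_p$-isogeny over $F$. We have to show that $\varphi$ is not orthogonal.

\smallskip
\noindent\textbf{Case 1: $V$ is of index type.} We apply Lemma \ref{brauer} with $F'=F$ to the algebra $A_F$, where $A$ is as in the definition of index type. The field $F(W)$ is $V$-excluding, so $W(F)\neq\emptyset$ by Lemma \ref{basic}(1). Hence $\varphi$ is not orthogonal.

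\smallskip
\noindent\textbf{Case 2: $m=4$.} After scaling, $q=\langle 1,-a,-b,abd\rangle$. By Fact \ref{forms}(4), the class $\gamma:=(a,b)\in\br(F)$ is non-zero over $F':=F(\sqrt d)$. We apply Lemma \ref{brauer} to $\gamma$ and the quaternion algebra $(a,b)_{F'}$. By Fact \ref{forms}(4) again, $F(W)$ is $V$-excluding, and we finish as in Case 1.

\smallskip
\noindent\textbf{Case 3: $m=2N+1$ with $N\geqslant 1$, or $m=2N+2$ with $N\geqslant 2$.} Take $f\in F(E)$ and $g\in F(E')$ whose square roots generate the covers $\psi$ and $\varphi$. Away from their zeros and poles, $\langle P,Q\rangle_\varphi$ is the quaternion class $(f(P),g(Q))$. Over $L_0:=F(B_N)$, we define
$$a_i:=f(P_i),\qquad b_i:=g(Q_i),\qquad \pi_i:=\langle 1,-a_i,-b_i,a_ib_i\rangle,$$
$$d_1:=-1,\qquad d_{i+1}:=-d_ia_ib_i,\qquad \theta_k:=d_1\pi_1\perp\ldots\perp d_k\pi_k.$$

Let $k\in\{N-1,N\}$, and let $\Omega\supseteq\Omega_k$ be a field over which $\beta_1+\ldots+\beta_k$ has index $2^k$. We check that
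\begin{equation}\label{dim}
\dim\big((q\perp\theta_k)_\Omega\big)_{\an}=m-2(N-k).
\end{equation}
Since $F^{\alg}\subseteq\Omega$, the form $q_\Omega$ is Witt equivalent to $\langle 1\rangle$ if $m$ is odd, and to $0$ if $m$ is even. The last entry of $d_i\pi_i$ and the first entry of $d_{i+1}\pi_{i+1}$ form a hyperbolic plane, and so do $\langle 1\rangle$ and the first entry of $d_1\pi_1$. Hence the left side of \eqref{dim} is at most $2k+1$ for odd $m$, and at most $2k+2$ for even $m$ (in which case $k\geqslant 1$). By Fact \ref{forms}(3), the Clifford invariant is $\beta_1+\ldots+\beta_k$, and a smaller dimension would make its index less than $2^k$. This gives \eqref{dim}.

Let $\rho:=q\perp\theta_N$. By Lemma \ref{basic}(2), $q$ is anisotropic over $L_0$. Over $M:=\Omega_N$, the form $q$ is isotropic, and $\dim(\rho_M)_{\an}=m$ by Lemma \ref{gabber} and \eqref{dim}. Let
$$M':=\Omega_N(\sqrt{a_N})=\Omega_{N-1}(E_{s^2}\times E').$$
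Over $M'$, the form $\pi_N$ is hyperbolic, and $\beta_1+\ldots+\beta_{N-1}$ has index $2^{N-1}$ by Lemmas \ref{gabber} and \ref{basic}(2). So $\dim(\rho_{M'})_{\an}=m-2$ by \eqref{dim}. Lemma \ref{tower} gives a $V$-excluding field $L\supseteq L_0$ over which $\rho$, a form of dimension $m+4N$, has Witt index $2N+1$.

Therefore $L$ satisfies the following existential statement with parameters in $F$: there are points $P_i$ of $E$ and $Q_i$ of $E'$, outside the zeros and poles of $f$ and $g$, such that the form $q\perp\theta_N$ computed at these points has a totally isotropic subspace of dimension $2N+1$. Since $F$ is e.c., there are such points over $F$. If $\varphi$ were orthogonal, then all the forms $\pi_i$ at these points would be hyperbolic. As $q_F$ is anisotropic, the Witt index of $q\perp\theta_N$ would then be $2N$. Hence $\varphi$ is not orthogonal.
\end{proof}

\begin{theorem}\label{main}
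Assume that $V$ is an anisotropic projective quadric of positive dimension, or that $V$ is of index type. Then some e.c. field has an elementary extension which is not e.c. In particular, $\vxf$ does not exist.
\end{theorem}
\begin{proof}
By Lemma \ref{basic}(2), the field $K=K_0((s))$ is $V$-excluding, so it is contained in an e.c. field $F$. If $V$ is a quadric, let $p:=2$. If $V$ is of index type, then $A_F$ is not split, because $V(F)=\emptyset$ and $V(F^{\alg})\neq\emptyset$. In this case, we choose $\gamma\in\br(F)$ of some prime order $p$.

By Lemma \ref{infinite}, the set $J_p(F)$ is definable and infinite. By compactness, there is $F^*\succcurlyeq F$ such that $J_p(F^*)$ is uncountable. In the case of index type, $\gamma$ still has order $p$ over $F^*$. By Proposition \ref{bounded}, $F^*$ is not e.c.
\end{proof}

\begin{cor}\label{quadratic}
Let $q$ be an anisotropic quadratic form over $K_0$. The theory of the extensions of $K_0$ over which $q$ stays anisotropic has a model companion if and only if $\dim q\leqslant 2$.
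\end{cor}
\begin{proof}
If $\dim q\leqslant 1$, then the e.c. fields are the algebraically closed ones. The other cases are Example \ref{example}(2) and Theorem \ref{main}.
\end{proof}

\section{Abelian torsors and summary}\label{sec4}
In this section, we complete the case of curves, give two applications in the language of rings, and collect the remaining questions.

\subsection{Torsors under abelian varieties}\label{secab}
Let $V$ be a non-empty open subvariety of a torsor $P$ under an abelian variety $A$ over $K_0$. Since $V(K_0)=\emptyset$, we have $a:=\dim A>0$. We fix an ample divisor $\Theta$ on $P$.

If $F$ is $V$-excluding and $W$ is a geometrically integral $F$-variety, then $F$ is algebraically closed in $F(W)$. So any point of $V(F(W))$ is a \emph{non-constant} rational map $W\dashrightarrow P$. If $W$ is smooth, this map is a morphism by Weil's extension theorem.

\begin{prop}\label{surfaces}
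There are a $V$-excluding field $K_1$, an infinite set $I$ of positive integers, and smooth geometrically integral projective surfaces $S_N\subseteq\Pp^r$ over $K_1$, for $N\in I$, such that:
\begin{enumerate}
\item $r$ and the degree of $S_N$ do not depend on $N$;
\item $S_N(F)=\emptyset$ for every $V$-excluding field $F\supseteq K_1$;
\item if $f:S_N\to P$ is a non-constant morphism over an extension of $K_1$, and $H$ is the hyperplane class, then $H\cdot f^*\Theta\geqslant N$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $e$ be the order of $P$ in $H^1(K_0,A)$, let $\lambda$ be a polarization of $A^3$ over $K_0$, and let
$$I:=\{N\geqslant 3\ :\ N\equiv 1 \bmod e\deg\lambda\}.$$

\noindent\textbf{Step 1: the field.} For $N\in I$, the Weil pairing of $\lambda$ on $A^3[N]$ is perfect. Let $\mathcal{M}_N$ be the moduli space over $K_0$ of triples $(B,\mu,\eta)$, where $(B,\mu)$ is a principally polarized abelian variety of dimension $3a$, and $\eta:A^3[N]\to B[N]$ is an isomorphism which inverts the Weil pairing. It is a twisted form of the Siegel modular variety of level $N$, so it is a fine moduli space, smooth and geometrically connected (see \cite[Chapter 7]{MFK}).

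The fundamental group of the complex Siegel variety has finite index in $\mathrm{Sp}_{6a}(\Zz)$. It has property (T), hence a finite abelianization (see \cite[Chapter 1]{BHV}). Therefore no finite product of the varieties $\mathcal{M}_N$ admits, even geometrically, a non-constant rational map to an abelian variety. It follows that the union $K_1$ of the function fields of these finite products is $V$-excluding.

We fix $N\in I$, and let $(B,\mu,\eta)$ be the triple over $K_1$ coming from the generic point of $\mathcal{M}_N$. The variety $B$ is geometrically simple of dimension $3a>a$. So there is no non-zero homomorphism $B\to A$ over any extension of $K_1$.

\smallskip
\noindent\textbf{Step 2: the surfaces.} Let $\Gamma$ be the graph of $\eta$, let $g:=6a$, and consider the quotient map
$$\kappa:A^3\times B\longrightarrow X:=(A^3\times B)/\Gamma.$$
Then $\dim X=g$ and $\deg\kappa=N^g$. The subgroup $\Gamma$ is isotropic for the polarization $N(\lambda\times\mu)$. Hence $X$ has a polarization $\nu$ with $\kappa^*\nu=N(\lambda\times\mu)$ (see \cite[\S 23]{Mu}), and comparing degrees gives $\deg\nu=\deg\lambda$.

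We have homomorphisms $\iota:A^3\to X$ and $\pi:X\to A^3$, given by
$$\iota(x)=\kappa(x,0),\qquad \pi(\kappa(x,b))=Nx.$$
Let $Y$ be the $X$-torsor $\iota_*(P^3)$. Since $\pi\iota$ is the multiplication by $N$ and $N\equiv 1\bmod e$, we have $\pi_*Y\cong P^3$. This gives a smooth surjective morphism $Y\to P^3$. The preimage $Z\subseteq Y$ of $(P\setminus V)^3$ is empty or has codimension at least $3$.

The class of $Y$ is killed by $e$, so there is a morphism $Y\to X$ which is geometrically the multiplication by $e$. The pullback of the Poincar\'e bundle along $(\mathrm{id},\nu)$ is a line bundle on $X$ of class $2\nu$, defined over $K_1$. Let $H$ be the pullback of its third power to $Y$. Then $H$ is very ample, of class $6e^2\nu$. By Riemann--Roch, it embeds $Y$ in a space $\Pp^r$, where $r$ and the degree of $Y$ do not depend on $N$.

By Bertini's theorem, the intersection of $Y$ with $g-2$ general hyperplanes over $K_1$ is a smooth geometrically integral surface $S_N$ disjoint from $Z$. Item (1) is clear. The image in $P^3$ of an $F$-point of $S_N$ has a coordinate in $V(F)$, which gives Item (2).

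\smallskip
\noindent\textbf{Step 3: the degree estimate.} We work over an algebraically closed field, and identify $Y$ with $X$ and $P$ with $A$. By the Lefschetz hyperplane theorem, $X$ is the Albanese variety of $S_N$. So, up to a translation, $f$ is the restriction of a non-zero homomorphism $h:X\to A$. The homomorphism $h\kappa$ vanishes on $B$ and on $\Gamma$, hence on all the $N$-torsion of $A^3\times B$. Thus $h\kappa=Nh_0$ for a non-zero homomorphism $h_0:A^3\times B\to A$.

Let $H_0$ be an ample divisor of class $6e^2(\lambda\times\mu)$. Numerically, we have $\kappa^*H\equiv NH_0$ and $\kappa^*h^*\Theta\equiv N^2h_0^*\Theta$. Therefore
$$H\cdot f^*\Theta=H^{g-1}\cdot h^*\Theta=\frac{N^{g-1}N^2}{\deg\kappa}\,\big(H_0^{g-1}\cdot h_0^*\Theta\big)=N\big(H_0^{g-1}\cdot h_0^*\Theta\big).$$
The last intersection number is a positive integer, because $H_0$ and $\Theta$ are ample and $h_0$ is not constant. This proves Item (3).
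\end{proof}

\begin{theorem}\label{abelian}
If $V$ is a non-empty open subvariety of a torsor under an abelian variety, then $\vxf$ does not exist.
\end{theorem}
\begin{proof}
We use Proposition \ref{surfaces}. Let $F\supseteq K_1$ be e.c., and let $F^*$ be its ultrapower with respect to a non-principal ultrafilter on $I$. It suffices to show that $F^*$ is not e.c.

Smooth surfaces of a fixed degree in $\Pp^r$ have only finitely many Hilbert polynomials. So the surfaces $S_N$ are the fibers at points $t_N\in T(F)$ of one smooth projective family with geometrically integral fibers, where $T$ is of finite type. Let $S^*$ be the fiber at the point of $T(F^*)$ given by $(t_N)_N$. By Item (2) and {\L}o\'s's theorem, $S^*(F^*)=\emptyset$.

Suppose that $F^*$ is e.c. By Lemma \ref{basic}(1), $V$ has a point over $F^*(S^*)$. Hence there is a non-constant $F^*$-morphism $f:S^*\to P$. Let $d:=H\cdot f^*\Theta>0$. The morphisms from the fibers of our family to $P$ whose graphs have the same Hilbert polynomial as the graph of $f$ are parametrized by a scheme of finite type. The above intersection number is locally constant on this scheme. By {\L}o\'s's theorem, for infinitely many $N\in I$ there is an $F$-morphism $f_N:S_N\to P$ with $H\cdot f_N^*\Theta=d$. For $N>d$, this contradicts Item (3).
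\end{proof}

\begin{cor}\label{curves}
Let $C$ be a smooth geometrically integral curve over $K_0$, not necessarily complete, with $C(K_0)=\emptyset$. The theory $T_C$ has a model companion if and only if $C$ has genus at least $2$.
\end{cor}
\begin{proof}
Genus at least $2$ is Theorem \ref{jy}. In genus $1$, the smooth completion of $C$ is a torsor under its Jacobian, so Theorem \ref{abelian} applies. In genus $0$, the smooth completion $\overline C$ is a conic. A conic with one rational point has infinitely many, so $T_C$ and $T_{\overline C}$ have the same models, and Theorem \ref{main} applies.
\end{proof}

For example, let $C$ be an elliptic curve of rank $0$ over $\Qq$ with its rational points removed. The corollary shows that the theory of fields over which this elliptic curve acquires no new points has no model companion.

\subsection{Levels and division algebras}
The \emph{level} of a field is the least number of squares with sum $-1$, or $\infty$ if there is no such number. By a theorem of Pfister, a finite level is a power of $2$.

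\begin{cor}\label{level}
Let $s$ be a power of $2$ or $\infty$. The theory of fields of characteristic zero and level $s$ has a model companion if and only if $s\in\{1,2,\infty\}$.
\end{cor}
\begin{proof}
For $s=1$ and $s=\infty$, we get the algebraically closed and the real closed fields. Let $2\leqslant s<\infty$, let $q$ be the sum of $s$ squares, and let $\rho:=q\perp\langle 1\rangle$. A field has level $s$ exactly when $q$ is anisotropic and $\rho$ is isotropic over it. If $q$ is anisotropic over $F$, then it stays so over $F(\rho)$. Otherwise the Pfister form $q$ would become hyperbolic over $F(\rho)$, and the subform theorem (see \cite[Chapter X]{Lam}) would give $\dim\rho\leqslant\dim q$. So the fields of level $s$ and the fields over which $q$ is anisotropic have the same universal theory. We conclude by Corollary \ref{quadratic} with $K_0=\Qq$.
\end{proof}

\begin{cor}\label{division}
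For $n\geqslant 2$, the theory of division rings of dimension $n^2$ over their centers has no model companion.
\end{cor}
\begin{proof}
Let $D\subseteq D'$ be two models, with centers $F$ and $F'$. The subring $F'D\subseteq D'$ is a division ring whose center $Z$ contains both $F$ and $F'$. The algebra $D\otimes_FZ$ is simple, so it embeds in $F'D$. Comparing dimensions over $F'$, we get $Z=F'\supseteq F$ and $D'=D\otimes_FF'$. In particular, the theory is inductive.

We fix a model $D_0$ with center $K_0$, for example the symbol algebra $(x,y)$ of degree $n$ over $\Cc(x,y)$. Let $V$ be its reduced norm hypersurface. By the previous paragraph, the models extending $D_0$ are the rings $D_0\otimes_{K_0}F$ with $F$ being $V$-excluding, and the embeddings between them over $D_0$ come from field embeddings. Existential formulas about $D_0\otimes F$ become existential formulas about $F$ in coordinates. Conversely, $F$ is defined in $D_0\otimes F$ without quantifiers, as the centralizer of a basis of $D_0$. Therefore $D_0\otimes F$ is existentially closed if and only if $F$ is e.c.

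By Example \ref{example}(1) and Theorem \ref{main}, there are $F\preccurlyeq F^*$ such that $F$ is e.c. and $F^*$ is not. Since $D_0\otimes F\preccurlyeq D_0\otimes F^*$, the existentially closed models do not form an elementary class.
\end{proof}

\subsection{Summary}
In characteristic zero, we now know exactly when $\vxf$ exists if $V$ is a smooth geometrically integral curve, a quadric, a generalized Severi--Brauer variety, or a torsor under an abelian variety. The answers support the connection with hyperbolicity proposed in \cite{SY}. We do not obtain a criterion for arbitrary varieties.

\begin{remark}
The theory $T_V$ does not change when $V$ is replaced by $V\times\Pp^1$. So the existence of $\vxf$ cannot force $V$ itself to be hyperbolic. A general criterion can depend only on the class of fields over which $V$ has a point.
\end{remark}

The proofs in Section \ref{sec3} use Facts \ref{indred} and \ref{forms} to see that certain function fields are $V$-excluding. We have no substitute for them in general, even for cubic surfaces.

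\begin{question}
Is there a smooth projective, geometrically rationally connected variety $V$ without rational points such that $\vxf$ exists?
\end{question}

The e.c. fields in Proposition \ref{bounded} define a countably infinite set of $j$-invariants. We do not know what structure they induce on it.

\begin{question}
Do the e.c. fields excluding a conic interpret arithmetic?
\end{question}

\begin{thebibliography}{99}

\bibitem{BHV} B. Bekka, P. de la Harpe, and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{Be} O. Benoist, Sums of three squares and Noether--Lefschetz loci, \emph{Compos. Math.} 154 (2018), 1048--1065.

\bibitem{BK} \"O. Beyarslan and P. Kowalski, Galois actions of finitely generated groups rarely have model companions, arXiv preprint, October 2022.

\bibitem{CT} J.-L. Colliot-Th\'el\`ene, Exposant et indice d'alg\`ebres simples centrales non ramifi\'ees (with an appendix by O. Gabber), \emph{Enseign. Math.} 48 (2002), 127--146.

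\bibitem{FK} G. Frey and E. Kani, Curves of genus 2 covering elliptic curves and an arithmetical application, in \emph{Arithmetic algebraic geometry (Texel, 1989)}, Birkh\"auser, 1991, 153--176.

\bibitem{FJ} M. D. Fried and M. Jarden, \emph{Field arithmetic}, third edition, Springer, 2008.

\bibitem{HPT} B. Hassett, A. Pirutka, and Yu. Tschinkel, Stable rationality of quadric surface bundles over surfaces, \emph{Acta Math.} 220 (2018), 341--365.

\bibitem{JY} W. Johnson and J. Ye, Curve-excluding fields, arXiv preprint, 2023.

\bibitem{KM} N. Karpenko and A. Merkurjev, Essential dimension of quadrics, \emph{Invent. Math.} 153 (2003), 361--372.\bibitem{Kn} M. Knebusch, Generic splitting of quadratic forms, I, \emph{Proc. London Math. Soc.} 33 (1976), 65--93.

\bibitem{Lam} T. Y. Lam, \emph{Introduction to quadratic forms over fields}, American Mathematical Society, 2005.

\bibitem{Me} A. Merkurjev, Simple algebras and quadratic forms, \emph{Math. USSR-Izv.} 38 (1992), 215--221.

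\bibitem{Mu} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{MFK} D. Mumford, J. Fogarty, and F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem{Sch} W. Scharlau, \emph{Quadratic and Hermitian forms}, Springer, 1985.

\bibitem{SV} A. Schofield and M. Van den Bergh, The index of a Brauer class on a Brauer--Severi variety, \emph{Trans. Amer. Math. Soc.} 333 (1992), 729--739.

\bibitem{SY} M. Szachniewicz and J. Ye, Hyperbolicity and model-complete fields, arXiv preprint, 2024.

\bibitem{Ta} J. Tate, A review of non-Archimedean elliptic functions, in \emph{Elliptic curves, modular forms, and Fermat's last theorem}, International Press, 1995, 162--184.

\end{thebibliography}

\end{document}
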